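\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{Primitive sets with few large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how small the moments of the gaps in a primitive set can be. For nondecreasing $g$, there is a primitive sequence with $\sum_{q_n\le x}(q_{n+1}-q_n)^\gamma\ll_\gamma xg(x)^{\gamma-1}$ for all $\gamma>1$ if and only if $\int dx/(g(x)x\log x)$ converges. The sequence we construct has no gap longer than $O(g(x)\log x)$, which improves a theorem of McNew. We also show that the same criterion is false for the largest gap: every primitive set has a gap below $x$ of length at least $\log\log x\,\exp(c\sqrt{\log_3x\log_4x})$.
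\end{abstract}
\maketitle

\section{Introduction}

The gaps in a sequence of integers are usually measured by their maximum or by their moments. For the primes $p_1<p_2<\cdots$, Cram\'er's model \cite{cramer} predicts that
\[p_{n+1}-p_n\ll\log^2p_n\qquad\text{and}\qquad\sum_{p_n\le x}(p_{n+1}-p_n)^\gamma\ll_\gamma x(\log x)^{\gamma-1}\]
for every $\gamma>1$. The largest gap should thus exceed the average by one logarithm, and all of the moments should be as small as the average permits. What has been proved, such as the bound $p_{n+1}-p_n\ll p_n^{0.525}$ of Baker, Harman and Pintz \cite{bhp}, is far weaker.

The primes are the basic example of a \emph{primitive} set, a set of integers greater than $1$ none of which divides another. Erd\H{o}s \cite{erdos} proved that $\sum 1/(q\log q)$ converges over any primitive set. It follows that such a set can have $\gg x/g(x)$ elements up to every large $x$ only if
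\begin{equation}\label{eq:test}
\int_2^\infty\frac{dx}{g(x)\,x\log x}<\infty.
\end{equation}
Ahlswede, Khachatrian and S\'ark\"ozy \cite{aks} showed that $g(x)=\log\log x(\log_3x)^{1+\epsilon}$ is attainable, where $\log_i$ is the $i$-fold iterated logarithm. Martin and Pomerance \cite{mp} extended this to essentially all regularly growing $g$ satisfying \eqref{eq:test}. These results concern the average gap. For the largest gap, McNew \cite{mcnew} proved the following.

\begin{theorem}[McNew]
For each $\epsilon>0$ some primitive sequence $q_1<q_2<\cdots$ satisfies
\[q_n-q_{n-1}\le\exp\left(\sqrt{2\log q_n\log\log q_n+(2+\epsilon)\log q_n\log_3q_n}\right).\]
\end{theorem}

More is known if exceptions are allowed. Ter\"av\"ainen \cite{tera} showed that the products of three distinct primes meet almost all intervals of length $\log x(\log\log x)^{6+\epsilon}$. Goudout \cite{goudout} treated much shorter intervals for the integers with $k\asymp\log\log x$ prime factors, but these no longer form a primitive set when $k$ varies with $x$.

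We show that the analogues of both predictions for the primes hold for a suitable primitive set, at every density that Erd\H{o}s's theorem allows.

\begin{theorem}\label{thm:upper}
Let $g\colon[1,\infty)\to[1,\infty)$ be nondecreasing and satisfy \eqref{eq:test}. There is a primitive sequence $q_1<q_2<\cdots$ whose gaps $\Delta_n=q_{n+1}-q_n$ satisfy
\begin{equation}\label{eq:moments}
\sum_{q_n\le x}\Delta_n^\gamma\ll_\gamma x\,g(x)^{\gamma-1}\qquad\text{for every }\gamma>1,
\end{equation}
as well as
\begin{equation}\label{eq:max}
\Delta_n\ll g(q_n)\log q_n.
\end{equation}
Moreover, there is a $c>0$ such that, for all large $x$ and all $y\ge0$,
\begin{equation}\label{eq:tail}
\sum_{\substack{q_n\le x\\ \Delta_n>y}}\Delta_n\ll x\exp\left(-\frac{cy}{g(x)}\right)+\frac{x}{(\log x)^c}\exp\left(-\frac{cy}{(\log\log x)^5}\right).
\end{equation}
Conversely, if the integral in \eqref{eq:test} diverges, then no primitive sequence satisfies the bound in \eqref{eq:moments} for any $\gamma>1$.
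\end{theorem}

For example, there is a primitive sequence whose gaps have size at most $\log\log x(\log_3x)^{1+\epsilon}$ in every moment, and never exceed a constant times $\log x\log\log x(\log_3x)^{1+\epsilon}$.

It is natural to expect that \eqref{eq:test} is also the criterion at $\gamma=\infty$, so that the factor $\log q_n$ can be removed from \eqref{eq:max}. We know of no earlier lower bound which rules this out. It is nevertheless false.

\begin{theorem}\label{thm:lower}
If $x$ is sufficiently large, then every primitive set is disjoint from some run of at least
\[\log\log x\,\exp\left(\tfrac1{101}\sqrt{\log_3x\log_4x}\right)\]
consecutive integers in $[1,x]$.
\end{theorem}

We do not determine the true order of the largest gap, which lies somewhere between Theorem \ref{thm:lower} and \eqref{eq:max}. We return to this in Section \ref{sec:final}.

Both proofs are probabilistic. In Section \ref{sec:upper} we separate the pieces of our sequence with a sparse set of primes, as Martin and Pomerance \cite{mp} do, and one of the constructions uses McNew's idea of letting a prime prescribe a random value of $\Omega(n)$. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. As usual, $\Omega$ and $\omega$ count prime factors with and without multiplicity, and $\Lambda$ is the von Mangoldt function. We write $L=\log\log x$ throughout.

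\section{Primitive selections from short intervals}

We begin with a method for choosing one integer from each of many short intervals so that no choice divides another. It is a greedy coloring in random order, in the spirit of Pluh\'ar \cite{pluhar}. The order is built from the identity $\sum_{d\mid n}\Lambda(d)=\log n$, which is used for a different problem on primitive sets in \cite{chains}.

Let $X$ be large and let $H\le\log^2X$ be a positive integer. A \emph{cell} is a set $\{kH+1,\dots,kH+H\}$ with $k$ an integer. Suppose we are given a family of nonempty subsets of $[X,X^3]$, called \emph{lists}, each contained in a cell and no two in the same cell. Write $I\to J$, with \emph{ratio} $\rho$, if $\rho\ge2$ is an integer and $\rho a\in J$ for some $a\in I$. Given $J$ and $\rho$ there are at most two choices for $I$. Also
\[\min J\ge\rho\min I-H\ge\sqrt\rho\,\min I,\]
so there are no cycles, and the ratios along any path $I_1\to\cdots\to I_\ell$ have product at most $X^4$. Let $Z(J)$ be the sum of $2^\ell$ over all such paths with $\ell\ge1$ and $I_\ell=J$. Since $4(\zeta(3)-1)<1$, we always have
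\begin{equation}\label{eq:Z}
Z(J)\le2\sum_{k\ge0}4^k\sum_{\substack{\rho_1\cdots\rho_k\le X^4\\ \rho_i\ge2}}1\le2X^{12}\sum_{k\ge0}4^k(\zeta(3)-1)^k\ll X^{12}.
\end{equation}

\begin{lemma}\label{lem:select}
Suppose every list has at least $h$ elements, where $h\ge H/\sqrt{\log X}$. Then there is a random primitive subset $B$ of the union of the lists such that, for every list $J$,
\[P(B\cap J=\varnothing)\le2Z(J)e^{-h/1600}.\]
\end{lemma}

\begin{proof}
The quantity $\sum_{d\mid n,\,d\le H}\Lambda(d)$ has sum $O(H\log\log X)$ over a cell. It therefore exceeds $\frac12\log X$ for at most $h/2$ integers $n$ in the cell. We delete these from the lists, leaving the arrows unchanged.

Give the prime powers $d\in(H,X^3]$ independent exponential random variables $R_d$ of rate $\Lambda(d)/\log X$, and say that $n$ \emph{arrives} at time $\phi(n)=\min_{d\mid n}R_d$. For $n$ in a list, $\phi(n)$ is exponential with rate between $1/2$ and $3$. The arrival times within one list are independent, since no $d>H$ divides two of its elements.

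Going through the lists in increasing order, define
\[t(J)=\min\Big\{\phi(n):n\in J,\ \phi(n)>\max_{I\to J}t(I)\Big\},\]
where $\max\varnothing=0$ and $\min\varnothing=\infty$. If $t(J)$ is finite, place in $B$ the element $a_J\in J$ that arrives at this time. If $a_I$ were a proper divisor of $a_J$, we would have both $I\to J$ and $\phi(a_J)\le\phi(a_I)$, contradicting $t(J)>t(I)$. So $B$ is primitive.

For a fixed path $I_1\to\cdots\to I_\ell$, let $\tau_0=0$ and let $\tau_i$ be the first arrival time in $I_i$ strictly after $\tau_{i-1}$, or $\infty$ if there is none. Tracing back the maxima shows that $t(J)=\tau_\ell$ for some path ending at $J$. It is therefore enough to prove that each path has
\[P(\tau_\ell>1/100)\le2^{\ell+1}e^{-h/1600}.\]

In a list with $N\ge h/2$ elements, the probability that at least half arrive by time $1/100$ is at most $2^N(0.03)^{N/2}\le e^{-h/2}$. Put $W_i=\tau_i-\tau_{i-1}$ if at least half of $I_i$ arrives after $\tau_{i-1}$, and $W_i=0$ otherwise. The $\tau_i$ are stopping times, and the exponential distribution is memoryless. So, given everything up to time $\tau_{i-1}$, the variable $W_i$ is either zero or exponential with rate at least $h/8$. Hence $\E\exp(\frac h{16}\sum W_i)\le2^\ell$.

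If $\tau_\ell>1/100$, then either half of some $I_i$ has arrived by time $1/100$, or $\sum W_i>1/100$. The probability of this is at most $\ell e^{-h/2}+2^\ell e^{-h/1600}$, as required.
\end{proof}

\section{Primitive sets with few large gaps}\label{sec:upper}

We construct three primitive sets, each controlling one range of gap sizes, and then merge them. Replacing $g(x)$ by its minimum with $(\log\log\max(x,16))^2$ preserves \eqref{eq:test} and strengthens the conclusions, so we assume that $g(x)\le L^2$ for large $x$. Constants in this section may depend on $g$, and the index $j$ runs over the integers exceeding a large constant.

All three constructions use numbers $X_j$ increasing to infinity and disjoint finite sets $\cP_j$ of primes greater than $3$, with
\begin{equation}\label{eq:sparse}
\sum_j\sum_{p\in\cP_j}\frac1p\le\frac1{100}.
\end{equation}
Call an integer \emph{$j$-marked} if it is coprime to $6$, has no prime factor in any $\cP_i$ with $i<j$, and is divisible by exactly one prime of $\cP_j$, which we call its \emph{mark}. A $j$-marked integer cannot divide a $j$-marked integer with a different mark, nor a $j'$-marked integer with $j'>j$. In particular, if each $A_j\subset[X_j,X_{j+1})$ is a primitive set of $j$-marked integers, then $\bigcup_jA_j$ is primitive.

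If the numbers $\delta_j>0$ are summable and $z_j\ge1/\delta_j$, we can arrange \eqref{eq:sparse} with
\begin{equation}\label{eq:marks}
\cP_j\subset[z_j,z_j^2],\qquad\delta_j\le\sum_{p\in\cP_j}\frac1p\le2\delta_j.
\end{equation}
Indeed, the primes in $[z_j,z_j^2]$ have reciprocal sum greater than $1/2$, so the sets can be chosen greedily.

For a set $A$ and a positive integer $y$, let $E_A(x,y)$ count the positive integers $n\le x$ with $(n,n+y]\cap A=\varnothing$.

\begin{lemma}\label{lem:long}
There are a constant $C$ and a primitive set $A$ of integers coprime to $6$ which meets $(x,x+Cg(x)\log x]$ for all large $x$.
\end{lemma}

\begin{proof}
Take $X_j=\exp(2^j)$, $\delta_j=1/g(X_{j-1})$ and $z_j=j^2$ in \eqref{eq:marks}. The $\delta_j$ are summable, because $[X_{j-2},X_{j-1}]$ contributes at least $\delta_j\log2$ to \eqref{eq:test}. Use cells of length $H_j=\lceil10^6\delta_j^{-1}\log X_j\rceil$, and for each cell inside $[X_j,X_{j+1})$ let the list consist of its $j$-marked elements. By \eqref{eq:sparse} each list has at least
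\[\sum_{p\in\cP_j}\left(\Big(\frac13-\frac1{100}\Big)\frac{H_j}p-O(j^4)\right)\ge\frac{\delta_jH_j}4\]
elements. By Lemma \ref{lem:select} and \eqref{eq:Z}, with $X=X_j$, a given list is missed with probability at most $X_j^{-100}$. So some primitive set $A_j$ of $j$-marked integers meets all of these cells. Let $A=\bigcup A_j$. If $X_j\le x<X_{j+1}$, then $A$ meets $(x,x+2H_j+2H_{j+1}]$, and $H_j+H_{j+1}\ll g(x)\log x$.
\end{proof}

Next we use shorter cells. Discarding the rare cells in which many integers have many prime factors reduces the number of paths considerably.

\begin{lemma}\label{lem:middle}
There is a primitive set $A'$ of integers coprime to $6$ such that $E_{A'}(x,y)\ll x\exp(-y/L^5)$ for large $x$ and $L^6\le y\le L^3\log x$.
\end{lemma}

\begin{proof}
Again let $X_j=\exp(2^j)$. Let $\cP_j$ consist of primes $p_{j,r}\in[j^{5/2},2j^{5/2}]$, one for each $r\in\{1,2,4,\dots,2^j\}$. They can all be taken distinct, since only $O(j^2)$ primes are used up to stage $j$, and \eqref{eq:sparse} holds. Fix $j$ and $r$, and put
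\[p=p_{j,r},\quad X=X_j/p,\quad H=r\lceil j^{13/4}\rceil,\quad K=20j,\quad z=X^{1/(rK)}.\]
We consider the cells inside $[X_j/p,X_{j+1}/p)\subset[X,X^3]$.

Call a cell \emph{bad} if at least $r$ of its elements have $K$ or more prime factors in $(H,z]$, counted with multiplicity. Then $r$ of its elements are divisible by numbers $b_1,\dots,b_r$, each a product of $K$ such primes. These numbers are pairwise coprime and their product is at most $X$. By Rankin's trick, the sum of $1/b$ over all products $b$ of $K$ primes from $(H,z]$ is $O(e^{-K}\log^3X)$. By the Chinese remainder theorem, the number of bad cells below any $Y\ge X$ is therefore at most
\begin{equation}\label{eq:bad}
2Y\Big(H\sum_b\frac1b\Big)^r\le2Ye^{-16rj}.
\end{equation}

Now take a cell which is not bad. At least $(\frac13-\frac1{100})H-O(j^2)$ of its elements are coprime to $6$ and to all primes of $\cP_i$ for $i\le j$. From these we discard
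\begin{itemize}
\item the fewer than $r$ with $K$ or more prime factors in $(H,z]$;
\item the at most $\pi(H)$ divisible by a power exceeding $H$ of a prime up to $H$;
\item the $O(H\log\log H/K)$ with more than $K$ prime power divisors up to $H$.
\end{itemize}
At least $H/4$ integers $m$ remain. Each has $\Omega_z(m)\le2K$, where $\Omega_z$ counts with multiplicity the prime factors up to $z$. As the list of this cell we take those with the most common value of $\Omega_z$. It has at least $h=H/(9K)\gg rj^{9/4}$ elements.

Since $\Omega_z$ is constant on each list, the ratios along a path have at most $2K$ prime factors up to $z$ in total. They have at most $4rK$ others, as their product is at most $X^4$. So they have at most $w=6rK$ prime factors in all. Each element of a list also has at most $w$ prime factors, so at most $Hw^k$ ratios with $k$ prime factors lead into a given list. There are $2^w$ sequences of positive integers with sum at most $w$, and hence
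\[Z(J)\le2^{w+1}(4Hw)^w=\exp(O(rj^2)).\]
By Lemma \ref{lem:select}, each list is missed with probability at most $e^{-16rj}$. Fix an outcome $B_{j,r}$ for which the sum of $1/\min J$ over the missed lists is at most its expectation, which is $O(2^je^{-16rj})$. With \eqref{eq:bad}, this shows that for every $Y$ at most $Ye^{-15rj}$ of our cells below $Y$ are disjoint from $B_{j,r}$.

The set $A_j=\bigcup_rp_{j,r}B_{j,r}$ is primitive and consists of $j$-marked integers. Let $A'=\bigcup A_j$. Given $x$ and $y$, let $r$ be the largest power of $2$ not exceeding $y/L^6$. The $O(1)$ ranges $[X_j,X_{j+1})$ that meet $(\sqrt x,2x]$ have $L\le j\ll L$, $r\le2^j$ and $p_{j,r}H\ll rL^{23/4}=o(y)$. For all but $O(\sqrt x)$ integers $n\le x$, the interval $(n,n+y]$ lies in one of these ranges, and so contains the dilate of a cell by $p_{j,r}$. Each cell arises for at most $y$ values of $n$. Thus
\[E_{A'}(x,y)\ll\sqrt x+xye^{-15rL}\ll x\exp(-y/L^5).\qedhere\]
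\end{proof}

\begin{lemma}\label{lem:short}
There are a constant $c>0$ and a primitive set $A''$ of integers coprime to $6$ such that $E_{A''}(x,y)\ll xe^{-cy/g(x)}+x(\log x)^{-c}$ for large $x$ and all $y\ge1$.
\end{lemma}

\begin{proof}
This time take $X_j=\exp\exp(2^j)$, $\delta_j=2^j/g(X_j)$ and $z_j=\exp(2^j/4)$ in \eqref{eq:marks}. The $\delta_j$ are summable, because $[X_{j-1},X_j]$ contributes at least $\delta_j/2$ to \eqref{eq:test}. Put $w=20\cdot2^j$, and for $p\in\cP_j$ choose $Y_p$ independently and uniformly from $\{1,\dots,w\}$. Let $A_j$ consist of the $j$-marked $m\in[X_j,X_{j+1})$ with $\Omega(m)=Y_p$, where $p$ is the mark of $m$. This set is primitive. Let $A''=\bigcup A_j$.

Let $E_j(x,y)$ count the $n\le x$ for which $n+1,\dots,n+y$ all lie in $[X_j,X_{j+1})\setminus A_j$. We claim that the $Y_p$ can be chosen so that
\begin{equation}\label{eq:Ej}
E_j(x,y)\ll xe^{-cy/g(X_j)}+x\exp(-c2^j)\qquad(x\ge X_j,\ y\ge1).
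\end{equation}
By monotonicity, and because $g(X_j)\le4^j$, it suffices to treat $100\le y\le8^j$ and powers of two $x\in[X_j,2X_{j+1}]$.

We first bound the expectation. The primes in $\bigcup_{i\le j}\cP_i$ are at most $\sqrt{\log X_j}$, so being $j$-marked is a periodic condition with period at most $x$. At the cost of a factor $2$, we may therefore count marked integers in $(n,n+y]$ as though the residues of $n$ were independent and uniform.

Let $V$ be the set of integers in $(n,n+y]$ coprime to $6$ and to the primes of $\bigcup_{i<j}\cP_i$. Those of these primes that are at most $y$ remove at most $y/50$ integers. Each larger one divides an integer of the interval with probability $y/p$, independently. By \eqref{eq:sparse} and Chernoff's bound, the larger primes remove at most $y/25$ integers, and so $|V|\ge y/4$, except with probability $O(e^{-cy})$.

Fix such a $V$. Each $p\in\cP_j$ exceeds $y$, so it divides an element of $V$ with probability $|V|/p$, and that element is uniformly distributed. By Chernoff's bound, the number $N$ of primes that do so satisfies $\delta_j|V|/2\le N\le4\delta_j|V|$, except with probability $O(e^{-c\delta_jy})$. Placing these primes one at a time, the probability that at least $N/4$ of them land on an element already hit is at most $2^N(4\delta_j)^{N/4}\le e^{-N}$. Otherwise at least $N/2$ elements are hit exactly once.

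So for all but $O(xe^{-c\delta_jy})$ integers $n\le x$, the interval $(n,n+y]$ contains at least $\delta_jy/16$ integers that are $j$-marked, and their marks are distinct. If they lie in $[X_j,X_{j+1})$ and have $\Omega\le w$, the probability that none is in $A_j$ is at most
\[(1-1/w)^{\delta_jy/16}\le e^{-y/(320g(X_j))}.\]
The number of $n\le x$ for which the interval contains an integer with $\Omega>w$ is at most
\[2xy\Big(\frac23\Big)^w\prod_{p\le2x}\Big(1-\frac3{2p}\Big)^{-1}\ll x\exp(-2^j).\]
Hence \eqref{eq:Ej} holds in expectation.

McDiarmid's inequality \cite{mcd} states that a function of independent variables, which changes by at most $c_i$ when the $i$th variable is changed, exceeds its mean by $\lambda$ with probability at most $\exp(-2\lambda^2/\sum c_i^2)$. Changing $Y_p$ changes $E_j(x,y)$ by at most $2xy/p$. So $E_j(x,y)$ exceeds its mean by $xz_j^{-1/4}$ with probability at most $\exp(-z_j^{1/2}/(4y^2))$. There are only $\exp(O(2^j))$ pairs $(x,y)$ to consider, and the claim follows.

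To deduce the lemma we may assume that $y\le L^3$. For all but $O(\sqrt x)$ integers $n\le x$, the interval $[n,n+y]$ lies in one of the at most two ranges with $X_j\le x$ and $X_{j+1}>\sqrt x$. These have $g(X_j)\le g(x)$ and $2^j\gg L$, so \eqref{eq:Ej} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $q_1<q_2<\cdots$ be the elements of
\[Q=4A\cup6A'\cup9A''.\]
This set is primitive, because the elements of $A$, $A'$ and $A''$ are coprime to $6$ and none of $4,6,9$ divides another. Lemma \ref{lem:long} gives \eqref{eq:max}.

Let $y$ be a positive integer. A gap $\Delta_n>18y$ accounts for at least $\Delta_n/2$ integers $m$ with $(m,m+9y]\cap Q=\varnothing$. If $t\le9$ and $(m,m+9y]$ misses a dilate $tB$, then $(\lfloor m/t\rfloor,\lfloor m/t\rfloor+y]$ misses $B$. Treating the last gap by \eqref{eq:max}, we find that
\[\sum_{\substack{q_n\le x\\ \Delta_n>18y}}\Delta_n\ll\min\big(E_{A'}(x,y),E_{A''}(x,y)\big)+L^2\log x.\]
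We apply Lemma \ref{lem:short} when $y<L^6$ and Lemma \ref{lem:middle} when $L^6\le y\le L^3\log x$. For larger $y$ the sum is empty. This proves \eqref{eq:tail}, with a smaller $c$. Multiplying \eqref{eq:tail} by $(\gamma-1)y^{\gamma-2}$ and integrating over $y>0$ gives
\[\sum_{q_n\le x}\Delta_n^\gamma\ll_\gamma xg(x)^{\gamma-1}+\frac{xL^{5(\gamma-1)}}{(\log x)^c}\ll_\gamma xg(x)^{\gamma-1}.\]

Conversely, suppose that a primitive sequence with counting function $N(x)$ satisfies the bound in \eqref{eq:moments} for some $\gamma>1$. For large $x$, H\"older's inequality gives
\[x\ll\sum_{q_n\le x}\Delta_n\ll N(x)^{1-1/\gamma}\big(xg(x)^{\gamma-1}\big)^{1/\gamma},\]
so $N(x)\gg x/g(x)$. Erd\H{o}s's theorem and partial summation now yield \eqref{eq:test}.
\end{proof}

\section{Large gaps in every primitive set}\label{sec:lower}

The idea is that a primitive set without gaps of length $H$ must use the primes up to $H$ to separate about $\log\log x/\log H$ different ranges, much as the marks did above. We then show that these primes can separate considerably fewer than $H$ ranges.

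Let $H$ be a large integer, let $[H]=\{1,\dots,H\}$, and let $\cS$ be the set of positive integers with no prime factor exceeding $H$. Let $\Theta=\prod_{p\le H}\mathbb Z_p$ be the product of the $p$-adic integers, with its Haar probability measure and with $\mathbb Z$ embedded diagonally. For $\theta\in\Theta$ with nonzero coordinates put $\sigma(\theta)=\prod_{p\le H}p^{v_p(\theta_p)}$. For a positive integer this is its $H$-smooth part. Call $\theta$ \emph{admissible} if $v_p(\theta_p+i)<H$ for all $p\le H$ and $i\in[H]$.

A \emph{tower of height $K$} is a chain $U_0\subset U_1\subset\cdots\subset U_K\subset\cS$ with the following two properties. Each $U_k$ is closed under taking multiples in $\cS$. For every admissible $\theta$ and every $1\le k\le K$, some $i\in[H]$ has $\sigma(\theta+i)\in U_k\setminus U_{k-1}$.

We first extract a tower from a primitive set. The sets $U_k$ below resemble the sunflower closures used in monotone circuit complexity \cite{ab}.

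\begin{lemma}\label{lem:tower}
Let $1\le K\le H$. If a primitive set $A$ meets every run of $H$ consecutive integers in $[1,\exp(H^{2K+10})]$, then there is a tower of height $K$.
\end{lemma}

\begin{proof}
For $0\le k\le K$ put $x_k=\exp(H^{2k+10})$ and $N_k=H^{4H+20-2k}$. Let $U_k$ consist of the $d\in\cS$ with this property: for every set $B$ of at most $N_k$ primes exceeding $H$, some $a\in A$ with $a\le x_k$ and $\sigma(a)\mid d$ has no prime factor in $B$. These sets increase with $k$ and are closed under taking multiples.

Suppose that $\theta$ is admissible and that none of the numbers $d_i=\sigma(\theta+i)$, $i\in[H]$, lies in $U_k\setminus U_{k-1}$. For each $i$ with $d_i\notin U_k$, choose a set $B_i$ for which the property fails, and let $B$ be the union of these sets. For each $i$ with $d_i\in U_{k-1}$ in turn, choose $a_i\in A$ with $a_i\le x_{k-1}$ and $\sigma(a_i)\mid d_i$, such that the numbers $a_i'=a_i/\sigma(a_i)$ are pairwise coprime and have no prime factor in $B$. This is possible because $N_{k-1}\ge HN_k+H\log x_{k-1}$. The congruences
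\[n\equiv\theta_p\pmod{p^H}\quad(p\le H),\qquad n\equiv-i\pmod{a_i'}\quad(d_i\in U_{k-1})\]
define a progression whose modulus $M\le4^{H^2}x_{k-1}^H$ has no prime factor in $B$.

We want a term $n$ for which no prime of $B$ divides $(n+1)\cdots(n+H)$. Since $\log(1+|B|)\ll H\log H$, we have
\[S:=\sum_{p\in B}\frac Hp\ll H^2\log H,\qquad\prod_{p\in B}\Big(1-\frac Hp\Big)\ge(H+1)^{-H}e^{-2S}\ge e^{-H^3}.\]
Truncate inclusion-exclusion at the odd integer $t\in\{H^4,H^4+1\}$. Among any $Y$ consecutive terms of the progression, the number of suitable $n$ is at least
\[Y\Big(e^{-H^3}-\sum_{m>t}\frac{S^m}{m!}\Big)-(1+H|B|)^t,\]
which is positive for $Y=\lceil\exp(H^6)\rceil$. So there is a suitable $n$ with $x_{k-1}^2<n\le x_{k-1}^2+MY\le x_k-H$.

By hypothesis $n+i\in A$ for some $i\in[H]$, and $\sigma(n+i)=d_i$ since $\theta$ is admissible. If $d_i\notin U_k$, this contradicts the choice of $B_i$. If $d_i\in U_{k-1}$, then $a_i\mid n+i$ and $n+i>a_i^2$, which contradicts primitivity.
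\end{proof}

Every tower has height at most $H$. To improve on this, put
\[u=\left\lfloor\frac15\sqrt{\frac{\log H}{\log\log H}}\right\rfloor,\qquad T=u^u,\qquad z=H^{1/u}.\]
As $H\to\infty$ we have
\begin{equation}\label{eq:params}
\log T\sim\tfrac1{10}\sqrt{\log H\log\log H},\qquad z=T^{50+o(1)},\qquad\log H=u^{2+o(1)}.
\end{equation}

\begin{lemma}\label{lem:height}
If $H$ is sufficiently large, every tower has height less than $HT^{-1/10}$.
\end{lemma}

\begin{proof}
Suppose that a tower has height $K\ge HT^{-1/10}$. We choose a level $U_k\setminus U_{k-1}$ that contains few of the numbers $\sigma(\theta+i)$ for a random $\theta$. We then alter some coordinates $\theta_p$ with $p>z$ so as to push these numbers into $U_{k-1}$, and show that no others are likely to take their place.

\smallskip
\emph{Choosing the level.} For $d\in\cS$ let $d^-$ be its $z$-smooth part and let $d^+=d/d^-$. Let $\xi\in\Theta$ be Haar random. Then $P(d\mid\sigma(\xi))=1/d$, and $\sigma(\xi)^-$ and $\sigma(\xi)^+$ are independent. For $z$-smooth $b$ put
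\[\beta_k(b)=P\big(b\,\sigma(\xi)^+\in U_k\big).\]
Call $d\in U_k\setminus U_{k-1}$ \emph{regular} if $\omega(d)\le u$, $\Omega(d)\le u^2$ and $\beta_{k-1}(d^-)\ge1/T$.

Let $\alpha=\log u/(2\log z)$, so that $p^\alpha\le\sqrt u$ for $p\le z$. By Mertens' theorem and \eqref{eq:params},
\begin{align*}
P\big(\omega(\sigma(\xi))>u\big)&\le\frac1{u!}\Big(\sum_{p\le H}\frac1p\Big)^u\le T^{-1/2},\\
P\big(\Omega(\sigma(\xi))>u^2\big)&\le\Big(\frac23\Big)^{u^2}\prod_{p\le H}\Big(1-\frac3{2p}\Big)^{-1}\le T^{-1},\\
P\big(\sigma(\xi)^->\sqrt H\big)&\le H^{-\alpha/2}\prod_{p\le z}(1-p^{\alpha-1})^{-1}\le T^{-1/4+o(1)}.
\end{align*}
Let $k(b)$ be the least $k$ with $\beta_k(b)\ge1/T$, or $K+1$ if there is none. Discard the levels with index $k(b)$ for some $b\le\sqrt H$. At least $K/2$ levels remain. If $d$ lies in a remaining level $k$, with $d^-=b\le\sqrt H$ and $\beta_{k-1}(b)<1/T$, then $k<k(b)$ and so $d\in U_{k(b)-1}$. Given $\sigma(\xi)^-=b$, the probability that $\sigma(\xi)\in U_{k(b)-1}$ is less than $1/T$.

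Altogether, $\sigma(\xi)$ is an irregular element of a remaining level with probability at most $T^{-1/5}$. Also $\sum_{d\in\cS}3^{\omega(d)}/d\ll\log^3H$. By averaging, there is a level $C=U_k\setminus U_{k-1}$ such that
\begin{equation}\label{eq:level}
H\cdot P\big(\sigma(\xi)\in C\text{ and is irregular}\big)=o(1),\qquad H\sum_{d\in C}\frac{3^{\omega(d)}}d\le T^{1/2}.
\end{equation}

\smallskip
\emph{Altering $\theta$.} Let $\theta$ be Haar random, and let $J$ be the set of $j\in[H]$ for which $\sigma(\theta+j)$ is a regular element of $C$. Given $\theta$, choose independently for each $j\in J$ a point $\xi^{(j)}\in\Theta$ from Haar measure conditioned on
\[\sigma(\theta+j)^-\,\sigma(\xi^{(j)})^+\in U_{k-1}.\]
By regularity, $\xi^{(j)}$ has density at most $T$ with respect to Haar measure. We say that $j$ \emph{claims} the primes dividing $\sigma(\xi^{(j)})^+$. With probability $1-o(1)$ the following all hold.
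\begin{enumerate}
\item[(i)] No $i\in[H]\setminus J$ has $\sigma(\theta+i)\in C$, and $|J|\le T$.
\item[(ii)] Every $i\in[H]$ has $\omega(\sigma(\theta+i))\le\log H$.
\item[(iii)] No prime is claimed twice, and no claimed prime divides $\sigma(\theta+j)$ for any $j\in J$.
\end{enumerate}
Here (i) follows from \eqref{eq:level}, and (ii) follows in the same way as the first of the three estimates above. Given (i), the probability that (iii) fails is at most $T^4\sum_{p>z}p^{-2}+T^3u/z=o(1)$.

When (i)--(iii) hold, define $\theta^*$ by $\theta_p^*=\xi_p^{(j)}-j$ if $j$ claims $p$, and $\theta_p^*=\theta_p$ if $p$ is unclaimed. The probability that $\theta^*$ is defined but not admissible is at most $H(1+T^2)\sum_pp^{-H}=o(1)$. For $j\in J$, the number $\sigma(\theta^*+j)$ is a multiple of $\sigma(\theta+j)^-\sigma(\xi^{(j)})^+$, and so lies in $U_{k-1}$. By the definition of a tower, with probability $1-o(1)$ there is therefore an index
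\begin{equation}\label{eq:new}
i\in[H]\setminus J\quad\text{with}\quad\sigma(\theta^*+i)\in C.
\end{equation}
We obtain a contradiction by showing that this has probability $o(1)$.

Say that a prime $p$ claimed by $j$ \emph{affects} $i\notin J$ if $p\mid i-j$ or $p\mid\sigma(\theta+i)$. The first condition is equivalent to $p\mid\sigma(\theta^*+i)$. By (i), an index satisfying \eqref{eq:new} is affected by at least one prime. Given $\theta$ satisfying (i) and (ii), and given $i\notin J$, at most $T(u+\log H)\le T^2$ pairs $(j,p)$ could affect $i$. Hence
\begin{equation}\label{eq:affect}
P(\text{at least $m$ primes affect }i\mid\theta)\le(T^3/z)^m.
\end{equation}
Since $H(T^3/z)^{2u}=(T^6/z)^u=o(1)$, we need only consider indices affected by exactly $m$ primes, for $1\le m\le2u$.

\smallskip
\emph{Conditioning on a few elements of $J$.} For $0\le m\le2u$ and a tuple $\mathbf j=(j_1,\dots,j_m)\in[H]^m$, let $B$ be the set of primes that are at most $4u$ or divide some $\sigma(\theta+j_a)$. Let $\cF$ denote the information consisting of $B$ and the coordinates $\theta_p$ for $p\in B$. It determines whether $\mathbf j\in J^m$, and in that case $|B|\le(m+4)u\le3u^2$. It also determines the part $s_i$ of $\sigma(\theta+i)$ composed of primes in $B$.

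Given $\cF$, the coordinates outside $B$ are independent, and each is uniform on the complement of at most $2u<p/2$ residue classes modulo $p$. So if $b\in\cS$ has no prime factor in $B$, then
\begin{equation}\label{eq:cond}
P\big(b\text{ divides }\sigma(\theta+i)\mid\cF\big)\le2^{\omega(b)}/b.
\end{equation}

Suppose that $\mathbf j\in J^m$. If $i\in J$, then $\omega(s_i)\le u$ and $\Omega(s_i)\le u^2$, which leaves at most $(1+3u^4)^u\le T^5$ possible values of $s_i$. Each value $s$ is taken by at most $H/s+1$ indices. By \eqref{eq:cond} and \eqref{eq:level},
\[\E\big(|J|\bigm|\cF\big)\le T^5+H\sum_{d\in C}\frac{2^{\omega(d)}}d\le T^6.\]
Summing over $\mathbf j$ and using induction on $m$, we get
\begin{equation}\label{eq:Jmoment}
\E|J|^m\le T^{6m}\qquad(m\le2u).
\end{equation}

\smallskip
\emph{Bounding the probability of \eqref{eq:new}.} Suppose that (i)--(iii) hold, and that $i$ satisfies \eqref{eq:new} and is affected by exactly $m$ primes. Let $p_1<\cdots<p_l$ be those that divide $\sigma(\theta^*+i)$, and let $p_{l+1}<\cdots<p_m$ be the others. Let $j_a$ be the index claiming $p_a$, and define $B$ and $s_i$ using this tuple $\mathbf j\in J^m$. By (iii), no claimed prime lies in $B$. There are two cases.

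First suppose that $s_i>Hz^{-m/2}$. Then $s_i$ has a divisor in $(Hz^{-m/2},H^2]$. At most $(3\log H)^{5mu}\le T^{15m}$ integers up to $H^2$ are composed of primes in $B$. Each one exceeding $Hz^{-m/2}$ divides $\sigma(\theta+i)$ for at most $2z^{m/2}$ indices $i$. Allowing for all tuples in $J^m$, we see that $i$ belongs to a set of at most $2T^{16m}z^{m/2}$ indices determined by $\theta$. By \eqref{eq:affect}, this case has probability at most $2(T^{19}/\sqrt z)^m$.

Now suppose that $s=s_i\le Hz^{-m/2}$. Write $\sigma(\theta^*+i)=sbG$, where $G$ is the part composed of $p_1,\dots,p_l$, and put $D=p_{l+1}\cdots p_m$. Then $bD$ divides $\sigma(\theta+i)$ and has no prime factor in $B$. Fix $\mathbf j$, $\cF$ and the numbers $s,b,G,D$, which determine $l$ and all of the $p_a$. Since $s_i=s$ and $i\equiv j_a\pmod{p_a}$ for $a\le l$, the number of possible $i$ is at most
\[\frac H{sz^l}+1\le\frac Hs\big(z^{-l}+z^{-m/2}\big).\]
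For each such $i$, the coordinates $\xi_{p_a}^{(j_a)}$ must lie in prescribed residue classes whose moduli have product $GD$. By \eqref{eq:cond} and the bound on the densities of the $\xi^{(j)}$, the probability that this happens and that $bD\mid\sigma(\theta+i)$ is at most
\[\frac{2^{\omega(b)+m}}{bD}\cdot\frac{T^m}{GD}.\]
We have $\sum_DD^{-2}\le z^{l-m}$. For each $d\in C$, the sum of $2^{\omega(b)}$ over the possible factorizations $d=sbG$ is at most $3^{\omega(d)}$. So, for fixed $\mathbf j$ and $\cF$, the total probability is at most
\[2(2T)^mz^{-m/2}\,H\sum_{d\in C}\frac{3^{\omega(d)}}d.\]
Summing over $\mathbf j$ and using \eqref{eq:level} and \eqref{eq:Jmoment}, this case has probability at most $(T^9/\sqrt z)^m$.

As $\sqrt z=T^{25+o(1)}$, the sum of both bounds over $m\ge1$ is $o(1)$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
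Put
\[H=\left\lceil L\exp\left(\tfrac1{101}\sqrt{\log L\log\log L}\right)\right\rceil,\qquad K=\lceil HT^{-1/10}\rceil.\]
By \eqref{eq:params}, $T^{1/10}=\exp\big((\frac1{100}+o(1))\sqrt{\log L\log\log L}\big)$. Hence $(2K+10)\log H\le L$ for large $x$, that is, $\exp(H^{2K+10})\le x$. If a primitive set met every run of $H$ consecutive integers in $[1,x]$, Lemma \ref{lem:tower} would give a tower of height $K$, contrary to Lemma \ref{lem:height}.
\end{proof}

\section{Final Remarks}\label{sec:final}

The proof of Theorem \ref{thm:lower} uses only that the set contains no pair $a\mid b$ with $b>a^2$. For subsets of $[1,x]$ with this weaker property, the theorem is best possible apart from the constant $\frac1{101}$.

To see this, let $K=\lceil2L\rceil$, $z=\exp(\sqrt{\log K\log\log K})$ and $v=\lceil\log K/\log z\rceil+2$. There are at least $(z/(v\log z))^v>K$ products of $v$ distinct primes up to $z$, and each is at most $Kz^3$. Assign a different one to each range $[2^{2^k},2^{2^{k+1}})$ that meets $[1,x]$, and keep the integers in that range which have it as their $z$-smooth part. No integer kept divides one from a later range. By the linear sieve (see \cite[Lemma 2.1]{mcnew}), the integers with no prime factor up to $z$ have gaps $O(z^2)$. So the gaps of our set are
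\[O(Kz^5)\le\log\log x\,\exp\left((5+o(1))\sqrt{\log_3x\log_4x}\right).\]

A substantially better lower bound would therefore have to use divisibility between integers whose logarithms are comparable. On the other side, our construction cannot use short cells everywhere, because we are unable to rule out long runs of integers that all have abnormally many prime factors.

\begin{question}
Is there a primitive sequence with $q_{n+1}-q_n\le(\log\log q_n)^{1+o(1)}$? Is there at least one with $q_{n+1}-q_n=o(\log q_n)$?
\end{question}

\end{document}
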